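\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the higher order tangency bound for plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zahl's theorem that the number of $k$--th order
tangencies among $n$ plane algebraic curves of bounded degree is
$O(n^{(k+2)/(k+1)})$. It uses one dimension count, the chain rule, and
B\'ezout's theorem in the plane, and it also yields the analogue in positive
characteristic that Zahl conjectured.
\end{abstract}

\section{Introduction}
Ellenberg, Solymosi, and Zahl \cite{ESZ} bounded the number of tangencies among
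$n$ plane algebraic curves by $O(n^{3/2})$, and Zahl \cite{Z} obtained the bound
$O(n^{\frac{k+2}{k+1}})$ for tangencies of order $k$. The purpose of this note
is to give a simpler proof of the second result.

We first fix the terminology. An irreducible curve is the zero set
$\gamma\subset\CC^2$ of an irreducible polynomial $f\in\CC[x,y]$. Its degree is
$\deg f$, and its smooth points are those where $\nabla f\neq0$.

\begin{defn}\label{tangencyDefn}
Let $p$ be a smooth point of two distinct irreducible curves $\gamma$ and
$\tilde\gamma$. Take linear coordinates in which, near $p=(a,b)$, the curves are
the graphs of holomorphic functions $h$ and $\tilde h$. The curves are tangent to
order $\geq k$ at $p$ if $h^{(j)}(a)=\tilde h^{(j)}(a)$ for $j=0,\ldots,k$.
\end{defn}

Equivalently, their intersection multiplicity at $p$ is at least $k+1$, so the
choice of coordinates does not matter.

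\begin{defn}
For a set $\cC$ of irreducible curves, $m_{k,\cC}(p)$ denotes the number of
curves in $\cC$ that are tangent to order $\geq k$ at $p$ to some other curve in
$\cC$.
\end{defn}

\begin{thm}[Zahl]\label{mainThm}
Let $k,D\geq1$ be integers. If $\cC$ consists of $n$ irreducible curves in
$\CC^2$ of degree at most $D$, then
\[
\sum_{p\in\CC^2}m_{k,\cC}(p)\leq 16k^2\,(D^2n)^{\frac{k+2}{k+1}}.
\]
\end{thm}

\begin{rem}
This is \cite[Theorem 3]{Z}, with the constant made explicit. Definition
\ref{tangencyDefn} is the notion of tangency used in the proof there. The
condition $|h(t)-\tilde h(t)|=O(|t-a|^k)$ printed in \cite[Definition 1]{Z}
should have exponent $k+1$; otherwise $n$ lines in general position would violate
the bound for $k=1$.
\end{rem}

Tangency bounds serve as models for curve cutting \cite{SZ} and for maximal
function estimates \cite{Z2}; we refer to \cite{Z} for this background. Below we
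compare our argument with earlier ones.
\medskip

\noindent{\bf Zahl's proof}.
The only earlier proof for general $k$ that we know is the one in \cite{Z}. It
extends the method of \cite{ESZ}, which descends from the polynomial method of
Dvir \cite{D}, Guth and Katz \cite{GK}, and Kaplan, Sharir, and Shustin
\cite{KSS}. Each plane curve is lifted to an irreducible curve of bounded degree
in $\CC^{k+2}$. The implicit function theorem and the Cauchy--Kowalevski theorem
show that a polynomial vanishing on two lifts has vanishing $z_k$--derivative at
a tangency. Curves with few tangencies are then discarded in successive rounds.
Finally, a polynomial of minimal degree is fitted to the surviving lifts, and its
variables are eliminated in a $k$--step descent.
\medskip

\noindent{\bf The present proof}.
We keep two ideas from \cite{ESZ,Z}: the curves satisfy a common differential
equation of degree $O(n^{\frac1{k+1}})$, and tangencies force a partial
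derivative of that equation to vanish. We fix \emph{any} such equation and
differentiate it repeatedly, each time in the highest variable that occurs. On
each curve we mark the zeros of the first equation in this sequence that the
curve fails to satisfy. There are $O(n^{\frac1{k+1}})$ marks on each curve, and
every tangency is marked on one of the two curves involved. This counts the
tangencies directly, with no discarding of curves, no minimal polynomial, and no
induction on $n$ or $k$. We also need no algebraic geometry outside the plane,
and the chain rule replaces the theory of differential equations.

The derivative in the highest variable is the \emph{separant} of differential
algebra, and the computation behind Lemma \ref{separantLem} is classical
\cite{R}. Kopparty \cite{K} used iterated separants to solve the differential
equations that arise in list decoding, and differentiating a polynomial until it
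no longer vanishes on a given line is a device from Zhang's work on joints
\cite{Zh}. Our contribution is to use this sequence to decide which curve is
charged for each tangency.

\section{Preliminaries}\label{prelimSec}
Fix $k$ and $D$, and put $B=2kD^2$. In this section every curve is irreducible,
has degree at most $D$, and is not a vertical line. If $f$ is the irreducible
polynomial defining $\gamma$, then $f_y$ is non-zero and is not divisible by $f$.
Hence
\[
\gamma^\circ=\{p\in\gamma\colon f_y(p)\neq0\}
\]
omits only finitely many points of $\gamma$. Near a point
$p=(a,b)\in\gamma^\circ$ the curve is the graph of a function $h$, and we write
\[
J_\gamma(p)=\big(a,h(a),h'(a),\ldots,h^{(k)}(a)\big).
\]

\begin{defn}
Let $P\in\CC[x,z_0,\ldots,z_k]$. The curve $\gamma$ \emph{solves} $P$ if
$P(J_\gamma(p))=0$ for all $p\in\gamma^\circ$. If $P\notin\CC[x]$, its
\emph{separant} is $P^*=\partial P/\partial z_j$, where $j$ is the largest index
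for which $z_j$ occurs in $P$.
\end{defn}

Note that $P^*$ is non-zero and $\deg P^*<\deg P$. We need two lemmas. The first
is B\'ezout's theorem combined with implicit differentiation (compare
\cite[Section 3]{ESZ}).

\begin{lem}[Counting zeros]\label{zerosLem}
If $\deg P\leq d$ and $\gamma$ does not solve $P$, then $P(J_\gamma(p))=0$ for at
most $Bd$ points $p\in\gamma^\circ$.
\end{lem}
\begin{proof}
Below, polynomials in $x,y$ are evaluated at $(x,h(x))$. Since $h'=-f_x/f_y$,
differentiation along $\gamma$ is the operator $f_y^{-1}\delta$, where
$\delta=f_y\partial_x-f_x\partial_y$. By the quotient rule,
\[
h^{(j)}=G_j/f_y^{2j},\qquad\text{where}\quad G_0=y,\quad
G_{j+1}=f_y\,\delta G_j-2j\,G_j\,\delta f_y.
\]
The polynomials $G_j$ depend only on $f$, and $\deg G_j\leq1+2j(D-1)$. So each of
$1,x,h,\ldots,h^{(k)}$ is a polynomial of degree at most $2kD$ divided by
$f_y^{2k}$. Every monomial of degree at most $d$ in $x,h,\ldots,h^{(k)}$ is a
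product of $d$ of these functions, and therefore
\begin{equation}\label{clearDenominators}
P(x,h,\ldots,h^{(k)})=R/f_y^{2kd},\qquad\deg R\leq2kDd,
\end{equation}
with the same $R\in\CC[x,y]$ at every point of $\gamma^\circ$. As $\gamma$ does
not solve $P$, $f$ does not divide $R$. By B\'ezout's theorem, $R$ has at most
$2kD^2d$ zeros on $\gamma$.
\end{proof}

The second lemma takes the place of \cite[Corollary 12]{Z}.

\begin{lem}[Tangencies are zeros of the separant]\label{separantLem}
Suppose that distinct curves $\gamma$ and $\tilde\gamma$ both solve
$P\notin\CC[x]$, and are tangent to order $\geq k$ at
$p\in\gamma^\circ\cap\tilde\gamma^\circ$. Then $P^*(J_\gamma(p))=0$.
\end{lem}
\begin{proof}
Let $z_j$ be the highest variable in $P$, and write the curves as the graphs of
$h$ and $\tilde h$ near $p=(a,b)$. The curves share only finitely many points, so
there is a least $m$ with $h^{(m)}(a)\neq\tilde h^{(m)}(a)$, and $m>k\geq j$.
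Differentiating the identity $P(x,h,\ldots,h^{(j)})=0$ a total of $m-j\geq1$
times gives
\[
P^*(x,h,\ldots,h^{(j)})\,h^{(m)}+T(x,h,\ldots,h^{(m-1)})=0,
\]
where the polynomial $T$ depends only on $P$ and $m$. The same equation holds for
$\tilde h$. Setting $x=a$ and subtracting, we get
$P^*(J_\gamma(p))\big(h^{(m)}(a)-\tilde h^{(m)}(a)\big)=0$.
\end{proof}

\section{Proof of Theorem \ref{mainThm}}\label{proofSec}
\begin{proof}[Proof of Theorem \ref{mainThm}]
Only finitely many points lie on two curves of $\cC$. We may therefore choose
linear coordinates in which no curve of $\cC$ is a vertical line and no tangency
has a vertical tangent line.

Let $d=\lfloor4k(D^2n)^{\frac1{k+1}}\rfloor$. Since $(k+2)!\leq2(3k)^k$, we have
$(d+1)^{k+1}>(k+2)!\,Bn$. The space of polynomials of degree at most $d$ in
$x,z_0,\ldots,z_k$ thus has dimension
\[
\binom{d+k+2}{k+2}\geq\frac{(d+1)^{k+2}}{(k+2)!}>n(Bd+1).
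\]
Pick $Bd+1$ points $p\in\gamma^\circ$ for each $\gamma\in\cC$. Some non-zero
$P_0$ of degree at most $d$ vanishes at all the corresponding points
$J_\gamma(p)$. By Lemma \ref{zerosLem}, every curve of $\cC$ solves $P_0$.

Put $P_{i+1}=P_i^*$ for as long as $P_i\notin\CC[x]$. The degrees decrease, so
the sequence ends with a non-zero polynomial in $x$ alone. No curve of $\cC$
solves this last polynomial, because $x$ takes infinitely many values on
$\gamma^\circ$. So for each $\gamma\in\cC$ there is a least index
$r(\gamma)\geq1$ such that $\gamma$ does not solve $P_{r(\gamma)}$. Say that
$p\in\gamma^\circ$ is \emph{marked on $\gamma$} if
\[
P_{r(\gamma)}(J_\gamma(p))=0.
\]
By Lemma \ref{zerosLem}, at most $Bd$ points are marked on each curve.

Suppose that $\gamma,\tilde\gamma\in\cC$ are tangent to order $\geq k$ at $p$,
and label them so that $r(\gamma)\leq r(\tilde\gamma)$. Both curves solve
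$P_{r(\gamma)-1}$, whose separant is $P_{r(\gamma)}$. By Lemma
\ref{separantLem}, $p$ is marked on $\gamma$.

The curves counted by $m_{k,\cC}(p)$ fall into classes of mutually tangent
curves, each of size at least two. By the previous paragraph, $p$ is marked on
all but at most one curve of each class, and hence on at least half of them.
Summing over $p$,
\[
\sum_{p\in\CC^2}m_{k,\cC}(p)\leq2nBd\leq16k^2\,(D^2n)^{\frac{k+2}{k+1}}.\qedhere
\]
\end{proof}

\section{Further Remarks}
Zahl \cite[Conjecture 14]{Z} conjectured that the bound
$O(n^{\frac{k+2}{k+1}})$ holds over any field of characteristic $0$, or of
characteristic $q>0$ when $n\leq q^{k+1}$. For $k=1$ and $n$ at most a small
multiple of $q^2$, this is \cite[Theorem 1]{ESZ}. The proof above adapts readily
to this setting.

Tangency over a general field is defined in the algebraic closure, so let $F$ be
algebraically closed. As before, two distinct curves are tangent to order
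$\geq k$ at a point if both are smooth there and their intersection multiplicity
is at least $k+1$. Implicit constants may depend on $k$ and $D$.

\begin{thm}\label{fieldThm}
Let $\cC$ consist of $n$ irreducible curves in $F^2$ of degree at most $D$, and
let $q=\operatorname{char}F$. Then
\[
\sum_{p\in F^2}m_{k,\cC}(p)=O\big(n^{\frac{k+2}{k+1}}+n^2/q^k\big),
\]
where the second term is omitted if $q=0$.
\end{thm}

When $n\leq q^{k+1}$ the second term is at most the first, so this proves the
conjecture.

\begin{proof}
Let $c=(4k)^{-(k+1)}D^{-2}$. Suppose first that $q=0$, or that $q>D^2$ and
$n<cq^{k+1}$. Repeat Sections \ref{prelimSec} and \ref{proofSec}, taking $h$ to
be the formal power series in $F[[x-a]]$ given by Hensel's lemma, and using
formal derivatives. If $\gamma$ solves $P$, then $f$ divides the polynomial $R$
in \eqref{clearDenominators}, so $P(x,h,\ldots,h^{(k)})=0$ as a power series, as
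Lemma \ref{separantLem} requires. When $q>0$, there are three further points to
check.
\begin{itemize}
\item If $\gamma$ is not a vertical line then $f_y\neq0$, because $D<q$.
\item In Lemma \ref{separantLem}, the order of vanishing of $h-\tilde h$ is the
intersection multiplicity, which is at most $D^2<q$ by B\'ezout's theorem. It is
therefore equal to the least $m$ with $h^{(m)}(a)\neq\tilde h^{(m)}(a)$.
\item The separants $P_1,P_2,\ldots$ are non-zero, because $n<cq^{k+1}$ gives
$d<q$.
\end{itemize}
So in this case the bound of Theorem \ref{mainThm} holds unchanged.

Now let $q>0$. If $q\leq D^2$ or $cq^{k+1}<3$, then $q=O(1)$, and the bound
$D^2n^2$ from B\'ezout's theorem suffices. In the remaining case
$n\geq cq^{k+1}\geq3$ and $q>D^2$. Divide $\cC$ into $O(n/q^{k+1})$ groups of at
most $cq^{k+1}/3$ curves. Every tangency occurs within the union of two groups,
and by the first case each such union contributes $O(q^{k+2})$. The total is
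$O\big((n/q^{k+1})^2q^{k+2}\big)=O(n^2/q^k)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{D} Z.~Dvir. On the size of Kakeya sets in finite fields.
\emph{J. Amer. Math. Soc.} 22: 1093--1097, 2009.

\bibitem{ESZ} J.~Ellenberg, J.~Solymosi, and J.~Zahl. New bounds on curve
tangencies and orthogonalities. \emph{Discrete Analysis} 2016:18.

\bibitem{GK} L.~Guth and N.~Katz. Algebraic methods in discrete analogs of the
Kakeya problem. \emph{Adv. Math.} 225: 2828--2839, 2010.

\bibitem{KSS} H.~Kaplan, M.~Sharir, and E.~Shustin. On lines and joints.
\emph{Discrete Comput. Geom.} 44: 838--843, 2010.

\bibitem{K} S.~Kopparty. List-decoding multiplicity codes.
\emph{Theory of Computing} 11(5): 149--182, 2015.

\bibitem{R} J.~F.~Ritt. \emph{Differential Algebra}. Amer. Math. Soc. Colloq.
Publ. 33, 1950.

\bibitem{SZ} M.~Sharir and J.~Zahl. Cutting algebraic curves into pseudo-segments
and applications. \emph{J. Combin. Theory Ser. A} 150: 1--35, 2017.

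\bibitem{Z} J.~Zahl. Counting higher order tangencies for plane curves.
\emph{Combin. Probab. Comput.}, published online 2019. Statement numbers refer to
arXiv:1807.06580.

\bibitem{Z2} J.~Zahl. On maximal functions associated to families of curves in
the plane. arXiv:2307.05894.

\bibitem{Zh} R.~Zhang. A proof of the multijoints conjecture and Carbery's
generalization. \emph{J. Eur. Math. Soc.} 22: 2405--2417, 2020.
\end{thebibliography}
\end{document}
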